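\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath}

\begin{document}
\title{Ordering temperature of coupled Luttinger liquids\\ below the one-particle crossover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The temperature at which single-particle transverse hopping orders an array of Luttinger liquids is calculated in a regime where it lies below the one-particle crossover, so that the hopping is not a perturbation. The small parameter is the fraction $\alpha$ of the transverse zone in which a long-ranged hopping acts. Neither the interaction nor the difference between spin and charge velocities need be small. Summing the leading singularities to all orders in $\alpha$ gives $T_c\propto\alpha^{1/\gamma}$ with an explicit amplitude, $\gamma$ being the susceptibility exponent of one chain. The induced pair hopping changes sign at $K_\rho=1/3$ for every velocity ratio. Above this value its sign is opposite to that of second-order perturbation theory, and the chains form an in-phase density wave. For attractive chains or nested hopping, $\alpha$ is replaced by $\alpha\ln(1/\alpha)$. The infinite-range model of $N$ chains, which shows no order when $N\to\infty$ is taken first, has an ordering scale $T_c\propto N^{-1/\gamma}$.
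\end{abstract}
\maketitle

The fate of a Luttinger liquid (LL) in an array of chains coupled by single-particle hopping $t_\perp$ was first studied for quasi-one-dimensional conductors \cite{RG} and was reopened by Anderson's proposal of confinement \cite{Anderson}. Boies, Bourbonnais and Tremblay \cite{BBT} found that the LL is unstable even when the spin and charge velocities $v_\sigma$ and $v_\rho$ differ. They obtained scaling relations for a one-particle crossover $T_{x^1}$, where the Gaussian propagator \cite{Wen} develops a pole, and for a two-particle crossover $T_{x^2}$, where pair hopping drives order. Their expansion is valid above these scales \cite{BBT2}. Below $T_{x^1}$ they could treat only infinite-range hopping, for which they found a Fermi-liquid pole and no order. This low-temperature regime, where all powers of $t_\perp$ matter, has since been approached by the weak-coupling renormalization group \cite{Duprat} and numerically by chain dynamical mean-field theory \cite{Biermann}. Arrigoni \cite{Arrigoni} summed the leading logarithms of the self-energy at infinite coordination, for equal velocities and a small anomalous exponent. Closest to our work, Essler and Tsvelik \cite{ET} used the inverse range of the hopping as a loop parameter for half-filled Mott chains. They estimated the N\'eel temperature from a bubble of two dressed hopping lines, with an approximate vertex whose size is set by the Mott gap. We know of no controlled ordering temperature below $T_{x^1}$ for gapless chains at finite interaction.

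In this Letter we obtain one, using the functional of Ref.~\cite{BBT} and the loop parameter of Ref.~\cite{ET}. For gapless chains the vertex is known exactly, but higher graphs contain competing power-law singularities that must be bounded to all orders. Let $K\equiv K_\rho<1$ be the Luttinger parameter, and put
\begin{equation}
\theta=\tfrac14(K+K^{-1}-2),\qquad \gamma=1-K,\qquad \nu=\frac{\gamma}{1-\theta}.
\end{equation}
Suppose that $t_\perp(k_\perp)$ has one sign and vanishes outside a fraction $\alpha$ of the transverse zone. For $1/3<K<1$, a range that includes all exponents $1/2\le K<1$ of the repulsive Hubbard chain \cite{Giamarchi}, we find that the $2k_F$ susceptibility diverges at $q_\perp=0$ and
\begin{equation}\label{main}
(2\pi T_c)^\gamma=X\,Y\;\overline{|t(k_\perp)|^{\,\nu}}\;[1+o(1)],\qquad\alpha\to0 .
\end{equation}
Here $v_\rho=1$, $t=\Lambda^{-\theta}t_\perp$ with $\Lambda\gg T_{x^1}$ the cutoff, and the bar is the zone average. The universal numbers $X$ and $Y$, given in Eqs.~(\ref{X}) and (\ref{Y}), depend only on $K$ and $v=v_\sigma/v_\rho$. Equation~(\ref{main}) is nonperturbative in both $t_\perp$ and the interaction. Its derivation is a summation of leading singularities based on the operator product expansion; we do not prove convergence of the series.

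We take spin-rotation-invariant Tomonaga-Luttinger chains, with forward scattering only, and
\begin{equation}
{\cal H}=\sum_i{\cal H}_i^{1D}+\sum_{ij}\sum_{r,\sigma}t_{ij}\int dx\,\psi^\dagger_{r\sigma i}\psi_{r\sigma j},
\end{equation}
where $r=\pm$ labels right and left movers. The fields are rescaled by $\Lambda^{\theta/2}$ and momenta are measured from $rk_F$. We take $t(k_\perp)$ even and, by particle-hole symmetry, non-negative. Two cases are covered. One is hopping of range $R$ in $d$ transverse dimensions, $t(k_\perp)=tF(Rk_\perp)$ with $F$ bounded and of compact support, for which $\alpha\propto R^{-d}$. The other is the infinite-range model $t_{ij}=t/N$, for which $\alpha=1/N$. A Grassmann decoupling of the hopping gives \cite{BBT}
\begin{equation}
Z\propto Z_{1D}\int{\cal D}\bar\xi\,{\cal D}\xi\,\exp\Big[\bar\xi\,t^{-1}\xi+\sum_i\ln\big\langle e^{\bar\xi_i\psi_i+\bar\psi_i\xi_i}\big\rangle_{1D}\Big].
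\end{equation}
The quadratic part defines the dressed hopping line
\begin{equation}\label{line}
{\cal T}_r(k,\omega;t)=\frac{t}{1-t\,G_r(k,\omega)},\qquad t=t(k_\perp),
\end{equation}
where $G_r$ is the chain propagator. The vertices are the higher cumulants of one chain and do not depend on $k_\perp$. In a graph with $L$ loops, the transverse momenta of the $L$ lines outside a spanning tree are independent, and each is confined to the support of $t$. The graph therefore carries a factor $\alpha^L$ \cite{ET}.

{\it Dressed hopping and the one-particle scale.} With $z=(x,\tau)$ and $|z|^2=x^2+\tau^2$, the chain propagator at $T=0$ is \cite{Giamarchi}
\begin{equation}
G_+(x,\tau)=G_-(-x,\tau)=-\frac{|z|^{-\theta}}{2\pi(\tau-ix)^{1/2}(v\tau-ix)^{1/2}} .
\end{equation}
Put $\tau+ix=|z|e^{i\vartheta}$ and $\epsilon=(1-v)/(1+v)$. The angular dependence is then $e^{i\vartheta}(1-\epsilon e^{2i\vartheta})^{-1/2}$. We expand in $\epsilon$ and transform each harmonic with $\int_0^\infty ds\,s^{-\theta}J_m(s)=2^{-\theta}\Gamma(\frac{m+1-\theta}2)/\Gamma(\frac{m+1+\theta}2)$. For $k+i\omega=pe^{i\phi}$ this gives
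\begin{gather}
G_+=-p^{\theta-1}g(\phi),\qquad G_-=p^{\theta-1}g^*(\phi),\label{G}\\
g(\phi)=c_\theta\sqrt{\frac2{1+v}}\;e^{i\phi}\,{}_2F_1\!\Big(\frac12,1-\frac\theta2;1+\frac\theta2;\epsilon e^{2i\phi}\Big),\qquad c_a\equiv\frac{\Gamma(1-a/2)}{2^a\,\Gamma(1+a/2)} .\nonumber
\end{gather}
Hypergeometric forms of this kind are known \cite{Orgad}. We need the symmetries $g(-\phi)=g^*(\phi)$ and $g(\pi-\phi)=-g^*(\phi)$. We also need ${\rm Im}\,g>0$ for $0<\phi<\pi$, which follows from the positivity of the spectral weight. On that interval we can write
\begin{equation}\label{eta}
g=i|g|e^{i\eta},\qquad|\eta|<\pi/2,
\end{equation}
and $\phi\to\pi-\phi$ reverses $\eta$.

For $\theta<1$ the line ${\cal T}_\pm$ thus has a single pole, at $\omega=0$ and $k=\mp\delta$. Near it,
\begin{equation}\label{pole}
1-tG_+\simeq\frac{iw\omega-(1-\theta)(k+\delta)}{\delta},\qquad\delta=[t\,g(0)]^{1/(1-\theta)},\qquad w=\frac{g'(0)}{i\,g(0)} .
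\end{equation}
The shift $\delta$ of the Fermi point is our definition of $T_{x^1}$. At $\theta=0$ it equals $t/\sqrt v$, as in Ref.~\cite{BBT}. We write $\delta_k$ when its dependence on $k_\perp$ matters and $\delta$ for its maximum.

For $T\ll\delta$ a line splits into three parts. The \emph{soft} part, $p\ll\delta$, is ${\cal T}\simeq-1/G$. It is independent of $t$ \cite{Arrigoni} and decays like the propagator of a field of dimension $(3-\theta)/2$. The \emph{pole} part is the propagator of a free fermion $f_\pm$, of dimension $1/2$ and momentum $\mp\delta_k$. The remaining \emph{hard} part has a range of order $1/\delta$.

{\it Two-particle singularities to all orders.} Bosonization gives, for any spin of each branch \cite{Giamarchi},
\begin{equation}
\langle\psi_-^\dagger(1)\psi_+(2)\psi_+^\dagger(3)\psi_-(4)\rangle=G_+(z_{23})\,G_-(z_{14})\left(\frac{|z_{13}||z_{24}|}{|z_{12}||z_{34}|}\right)^{b},\qquad b=\theta+\frac\gamma2 .
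\end{equation}
Letting $z_{12},z_{34}\to0$, we obtain
\begin{equation}\label{ope}
\psi_-^\dagger(z)\psi_+(0)\to\frac{O(0)}{2\pi|z|^{b}},\qquad\langle O(z)O^\dagger(0)\rangle=|z|^{-K}(x^2+v^2\tau^2)^{-1/2}.
\end{equation}
The four spin components of $O$ are the charge- and spin-density waves. They are degenerate in this model and have dimension $\Delta=1-\gamma/2$. The Fourier transform of the coefficient in (\ref{ope}) is the vertex $V(p)=b\,c_b\,p^{b-2}$. The static susceptibility of one chain is $\chi_0=X(2\pi T)^{-\gamma}$, with
\begin{equation}\label{X}
X=\int_{-\infty}^\infty dx\int_0^{2\pi}dy\;\Big|2\sinh\frac{x+iy}2\Big|^{-K}\Big|2v\sinh\frac{x/v+iy}2\Big|^{-1}.
\end{equation}
The integrand is positive, so the chain responds most strongly at exactly $2k_F$.

We now determine which graphs survive when $\alpha\to0$ at fixed $\alpha(\delta/T)^\gamma$. The behavior of a graph at $T\ll\delta$ follows from the short-distance expansion \cite{Smirnov}. Hard lines tie their end points into clusters of size $1/\delta$, and within a cluster the fields of each vertex fuse into local chain operators. A vertex that also has legs outside the cluster cannot yield the identity, because it is a cumulant. A cluster therefore acts as a local product of chain operators and of ends of soft or pole lines. If these have total dimension $D$, the cluster contributes a factor $(\delta/T)^{2-D}$, up to logarithms, and all remaining integrals are on the scale $T$. Lines with $\delta_k\ll\delta$ give smaller enhancements.

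Let the hard lines of a cluster form $\ell$ loops. Different clusters share no lines, so the sum of their $\ell$ is at most $L$. We shall show that
\begin{equation}\label{count}
2-D\le\gamma\,\ell ,
\end{equation}
and that for $\ell>0$ equality holds only for the product $O_i^\dagger O_j$ generated by two lines.

The chain operators have dimensions $(Q^2/K+KI^2+S^2+I_s^2)/8$ plus non-negative integers. Here $Q$, $I$, $S$ and $I_s$ are the sums and differences of the right and left charges and spins. They are integers of equal parity whose sum is divisible by four. For $K<1$ this implies three facts:
\begin{itemize}
\item[(a)] Every bosonic operator other than the identity has dimension greater than $K$.
\item[(b)] Apart from the identity, the operators arising from two fermion fields have dimension at least $1$, except $O$ and $O^\dagger$, which have $\Delta>1/2$.
\item[(c)] Fermionic operators have dimension at least $1$, except $\psi$ and $\psi^\dagger$, which have $(1+\theta)/2$.
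\end{itemize}
In addition, each cluster conserves the charge and spin of each branch.

Three clusters only renormalize parameters. The density shifts $k_F$, identically on all chains. The product $\psi_i^\dagger\psi_j$ corrects $t$, and $f^\dagger f$ moves the pole. We expand about the renormalized values. The last two corrections are smaller by a power of $\alpha$ and do not affect (\ref{main}). The same holds for any tails generated outside the support of $t$, since their $\delta_k$ is smaller by a power of $\alpha$.

Several other clusters are harmless. One that has exactly one pole end carries momentum $\delta_k$ and vanishes when integrated over its position. One that has three or more pole ends has $D\ge2$. In the remaining cases a soft end also forces $D\ge2$, because it needs a fermionic partner and $(3-\theta)/2+(1+\theta)/2=2$. A cluster containing an external $O$ is not enhanced, since no product with the quantum numbers of $O$ has dimension below $\Delta$. By (c) and the conservation laws, two classes with $D<2$ remain.

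(i) The cluster has two fermionic factors and at least one bosonic factor. By (a), $D>1+K$, so (\ref{count}) is strict for $\ell\ge1$. If $\ell=0$, hard momentum can enter only through pole ends, and the cluster is a path joining two of them. Each vertex on the path emits an operator of type (b), so $D<2$ allows only the single vertex $f_+^\dagger f_-O$ and its conjugate. This vertex carries momentum $\delta_k+\delta_{k'}$ and vanishes on integration. It is here that we use the fixed sign of $t$.

(ii) The cluster has two or more factors, all bosonic. By (a), $D>2K$, so (\ref{count}) is strict for $\ell\ge2$. The case $\ell=0$ is excluded because no hard momentum enters. For $\ell=1$ the cluster is a ring, and each of its vertices emits an operator of type (b). Hence $D\ge2\Delta=2-\gamma$, with equality only for the two-line bubble $O_i^\dagger O_j$.

This establishes (\ref{count}). A graph survives the limit only if every one of its loops is such a bubble; any other graph vanishes as a power of $\alpha$, up to logarithms. The survivors are trees of chain cumulants of $O$, joined by a local pair hopping $-\sum_{ij}J_{ij}O_i^\dagger O_j$. Their sum is chain mean-field theory \cite{SIP}, which is therefore exact in this limit. In particular,
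\begin{equation}\label{rpa}
\chi(q_\perp)=\frac{\chi_0(T)}{1-J(q_\perp)\chi_0(T)} .
\end{equation}

{\it Pair hopping and ordering temperature.} The bubble consists of one right-moving and one left-moving line, fused on both chains by (\ref{ope}). Reordering the four fermion fields gives a minus sign:
\begin{equation}\label{J}
J(q_\perp)=\overline{W\big(t(k_\perp),t(k_\perp+q_\perp)\big)},\qquad W(t,t')=-\int\frac{d^2p}{(2\pi)^2}\,V^2(p)\,{\cal T}_+(t)\,{\cal T}_-(t').
\end{equation}
We insert (\ref{line}) and (\ref{G}), and set $u=p^{\theta-1}$. Since $p^{2b-2}=u^{2-\nu}$,
\begin{equation}\label{Wu}
W=-\frac{b^2c_b^2\,tt'}{4\pi^2(1-\theta)}\int_{-\pi}^\pi d\phi\int_0^\infty\frac{u^{1-\nu}\,du}{(1+tgu)(1-t'g^*u)} .
\end{equation}
This converges for $0<\nu<2$, that is, for $\sqrt5-2<K<1$. The condition is precisely $2-2\theta-\gamma>0$, the weak-coupling regime of Ref.~\cite{BBT}, and there $W$ does not depend on the cutoff. For larger $\nu$ the integral is dominated by $p\sim\Lambda$ and reduces to the familiar second-order pair hopping $W\propto-tt'$.

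The radial integral is
\begin{equation}
\int_0^\infty\frac{u^{1-\nu}\,du}{(1+Au)(1+Bu)}=\frac\pi{\sin\pi\nu}\,\frac{B^{\nu-1}-A^{\nu-1}}{A-B}.
\end{equation}
For $0<\phi<\pi$, Eq.~(\ref{eta}) gives $A=i\rho e^{\zeta}$ and $B=i\rho e^{-\zeta}$, with $\rho=|g|\sqrt{tt'}$ and $\zeta=\frac12\ln(t/t')+i\eta$. The last fraction becomes $-e^{i\pi\nu/2}\rho^{\nu-2}h(\zeta)$, where
\begin{equation}
h(\zeta)=\frac{\sinh[(1-\nu)\zeta]}{\sinh\zeta}.
\end{equation}
The symmetry $\phi\to\pi-\phi$ replaces $h$ by its real part, and negative $\phi$ adds the complex conjugate. Therefore
\begin{equation}\label{W}
W(t,t')=\frac{b^2c_b^2\,(tt')^{\nu/2}}{4\pi(1-\theta)\sin(\pi\nu/2)}\int_0^\pi d\phi\;|g|^{\nu-2}\,{\rm Re}\,h(\zeta).
\end{equation}

The function ${\rm Re}\,h$ is bounded and harmonic in the strip $|{\rm Im}\,\zeta|\le\pi/2$. At $\zeta=x\pm i\pi/2$ it equals $\cos(\pi\nu/2)\cosh[(1-\nu)x]/\cosh x$. By the maximum principle it has the sign of $1-\nu$ throughout the strip. Now $\nu<1$ is equivalent to $3K^2+2K-1>0$. Thus, \emph{for every velocity ratio, the pair hopping has the sign of $K-1/3$}. The two sides reflect a competition in (\ref{J}). Momenta $p\gg\delta$ give the second-order sign, which favors antiphase chains. Momenta $p\ll\delta$, where ${\cal T}_+{\cal T}_-\simeq1/G_+G_-<0$, give the opposite sign and dominate for $K>1/3$. For $K\le1/3$ we have $J(q_\perp)\le0$ at all $q_\perp$, so (\ref{rpa}) has no instability.

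For $\nu<1$ we use the representation
\begin{equation}
h(\zeta)=\frac12\int_{-\infty}^\infty d\kappa\;\frac{e^{i\kappa\zeta}\,\sin\pi\nu}{\cosh\pi\kappa-\cos\pi\nu}.
\end{equation}
Its weight is positive, so at fixed $\eta$ the real part of $h$ is largest when $t=t'$. Hence $W(t,t')\le Y(tt')^{\nu/2}\le Y(t^\nu+t'^\nu)/2$, with equality at $t=t'$, where
\begin{equation}\label{Y}
Y=\frac{b^2c_b^2}{4\pi(1-\theta)\sin(\pi\nu/2)}\int_0^\pi d\phi\;|g|^{\nu-2}\,\frac{\sin[(1-\nu)\eta]}{\sin\eta}>0 .
\end{equation}
It follows that $J(q_\perp)\le J(0)=Y\,\overline{t^\nu}$. The condition $J(0)\chi_0(T_c)=1$ is Eq.~(\ref{main}). It gives $\alpha(\delta/T_c)^\gamma=O(1)$, which is the limit in which (\ref{rpa}) was derived.

Below $T_c$ the mean-field free energy has negative curvature at $\langle O\rangle=0$, so the state is ordered. We have not excluded a first-order onset. Since the mean-field theory has a single scale, that could only raise the amplitude. At nonzero $\alpha$ a true finite-temperature transition requires $d\ge2$. In the other cases $T_c$ marks a crossover that becomes sharp as $\alpha\to0$.

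The effect of spin-charge separation is simplest for $K\to1$. Let $s(\phi)=(\sin^2\phi+v^2\cos^2\phi)^{1/2}$, and let brackets denote angular averages. Then $|g|^{-2}\to s$ and $b\simeq\gamma/2$, so $Y\simeq\gamma\langle s\rangle/8\pi$. The integral (\ref{X}) is dominated by short distances, so $X\simeq2\pi\langle s^{-1}\rangle/\gamma$. Hence
\begin{equation}\label{weak}
XY\to\tfrac14\langle s\rangle\langle s^{-1}\rangle\ge\tfrac14 ,
\end{equation}
with equality only at $v=1$, by the Cauchy-Schwarz inequality. A difference of velocities thus \emph{raises} $T_c$ in this limit. This is opposite to the trend found for $T_{x^2}$ from the quartic term alone \cite{BBT}.

{\it Attractive chains and nested hopping.} For $K>1$, a particle-hole transformation of the left movers sends $K$ to $1/K$ and the pair field to $O$. It also reverses the sign of $t$ on that branch. The superconducting instability is then governed by $W(t,-t)$, with all exponents evaluated at $1/K$. The same kernel governs the density wave at $q_\perp=Q_\perp$ for repulsive chains with nested hopping, $t(k_\perp+Q_\perp)=-t(k_\perp)$. The two poles in (\ref{J}) now coincide, and (\ref{pole}) gives
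\begin{equation}
W(t,-t)=\int\frac{d^2p}{(2\pi)^2}\frac{V^2t^2}{|1-tG_+|^2}\simeq\frac{b^2c_b^2\,\delta^\gamma}{2\pi(1-\theta)\,w\,g(0)^2}\,\ln\frac\delta T .
\end{equation}
An analogous logarithm occurs for Mott chains \cite{ET}.

The counting changes in one respect: the vertex $f_+^\dagger f_-O$ no longer oscillates. It has $2-D=\gamma/2$, and a two-point graph with $n$ such cubic vertices has at least $n/2$ additional loops. The new graphs therefore form a series in $\alpha(\delta/T)^\gamma$. Each further pair of these vertices lowers the degree of divergence by $\gamma$, so the one-loop bubble is the only subgraph that supplies a factor $\ln(\delta/T)$. At the instability $\alpha(\delta/T)^\gamma$ is of order $1/\ln(1/\alpha)$, and the other graphs are small by powers of this quantity. To leading logarithmic order, and for all $0<\nu<2$,
\begin{equation}
(2\pi T_c)^\gamma\simeq\frac{X\,b^2c_b^2\;\overline{\delta_k^{\,\gamma}}}{2\pi\gamma(1-\theta)\,w\,g(0)^2}\,\ln\frac1\alpha .
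\end{equation}
For attractive chains this covers $1<K<\sqrt5+2$.

{\it The infinite-range model revisited.} For $t_{ij}=t/N$ we have $\overline{t^\nu}=t^\nu/N$. For $1/3<K<1$, Eq.~(\ref{main}) becomes
\begin{equation}\label{inf}
T_c\simeq\frac{\delta}{2\pi}\Big(\frac{\cal A}N\Big)^{1/\gamma},\qquad{\cal A}=\frac{XY}{g(0)^\nu}.
\end{equation}
At fixed $T$ and $N\to\infty$ there is no order, in agreement with Ref.~\cite{BBT}. The limits $N\to\infty$ and $T\to0$ do not commute, however. The $N-1$ transverse modes that remain one-dimensional in the Gaussian solution become unstable at the temperature (\ref{inf}).

For $v=1$ the amplitude has a closed form. In this case $g=c_\theta e^{i\phi}$ and $X=\sin(\pi\Delta)\,B^2(\Delta/2,1-\Delta)$ \cite{Giamarchi}, with $B$ the Euler beta function. Put $y=(tc_\theta u)^2$. At $t'=t$ the angular average of the inverse denominator in (\ref{Wu}) is $1/(1+y)$ for $y<1$ and $-1/(1+y)$ for $y>1$. With $\beta(a)=\sum_{n\ge0}(-1)^n/(n+a)$, we obtain
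\begin{equation}\label{A}
{\cal A}=\frac{b^2c_b^2\,\sin(\pi\Delta)\,B^2(\Delta/2,1-\Delta)}{4\pi(1-\theta)\,c_\theta^2}\Big[\beta\Big(\frac\nu2\Big)-\beta\Big(1-\frac\nu2\Big)\Big].
\end{equation}
This vanishes at $K=1/3$ and tends to $1/4$ as $K\to1$.

The value $1/4$ can be checked without bosonization, using the one-loop renormalization group. Let $\lambda=g_2/2\pi v_F\ll1$, so that $\gamma=2\lambda$, and let $l=\ln(\delta/T)$. Below $\delta$ the band $k_\perp=0$ is not nested. The Peierls loop then retains a fraction $1-1/N$ of its terms at $q_\perp=0$, while the Peierls and Cooper loops at generic momenta each retain $1-2/N$. To leading order in $1/N$ the generic coupling stays equal to $\lambda$, and the coupling $\lambda_0$ at $q_\perp=0$ obeys
\begin{equation}
\frac{d\lambda_0}{dl}=\Big(1-\frac1N\Big)\lambda_0^2-\Big(1-\frac2N\Big)\lambda^2,\qquad\lambda_0(0)=\lambda .
\end{equation}
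The solution starts a distance $\lambda/2N$ above the unstable fixed point and diverges when $e^{2\lambda l}\simeq4N$. This is (\ref{inf}) with ${\cal A}=1/4$. Equations (\ref{main}) and (\ref{A}) carry that result to finite interaction. Nearest-neighbor hopping, for which $\alpha$ is not small, lies outside the present expansion.

\end{document}
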